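\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Numerical schemes for $G$--expectations in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error estimates for discrete time approximations of $G$--expectations which hold in every norm on $\R^d$ and remain effective when $d$ is almost exponential in the number $n$ of time steps. For subgaussian noise and Lipschitz path dependent payoffs, the error is at most of order $(\log(nd)/n)^{1/3}$ times the size of a Gaussian vector whose covariance dominates the uncertainty set. No nondegeneracy is assumed. The exponent $1/3$ and the condition $\log d=o(n)$ are both optimal. The proof rests on a strong approximation theorem for martingales with the same dependence on the dimension.
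\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the approximation of Peng's $G$--expectations \cite{P} when the dimension $d$ of the state space is large. By the dual representation of \cite{DHP}, a $G$--expectation is a supremum of expectations over the laws of continuous martingales whose volatility matrix stays in a compact convex set $\bD$. In financial terms it is a super--hedging price under volatility uncertainty, and $d$ is the number of assets. A discrete scheme replaces these martingales by controlled random walks with $n$ steps. We ask how large $n$ has to be in terms of $d$.

Convergence of such schemes was proved in \cite{DNS}. Dolinsky \cite{D} obtained the rate $n^{\epsilon-1/8}$ for path dependent payoffs by extending Sakhanenko's coupling \cite{S} to martingales, and Tan \cite{T} applied this method to other control problems. For payoffs of the terminal value, the question is that of the rate in Peng's central limit theorem. Here Krylov \cite{K} obtained $n^{-1/6}$ without nondegeneracy, and $n^{-1/4}$ when third moments vanish (see also \cite{HL}). Song \cite{So} obtained $n^{-1/2}\log n$ in the nondegenerate one dimensional case. In all these results the dimension is fixed.

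The known couplings for general martingales lose a power of $d$, even in the maximum norm (see \cite{CMU,FKS}). For partial sums without a control there are estimates in the Euclidean norm with explicit or no dependence on $d$ (see \cite{EMZ,MS,FSWW}). Logarithmic dependence on $d$ is known for probabilities of rectangles (see \cite{CCKK,SS}), but such results give no coupling and do not cover general Lipschitz payoffs.

We show that for subgaussian noise the dimension enters only through $\log d$ and through the size of one Gaussian vector. In the maximum norm, for example, the error is at most $Cn^{-1/3}\log^{5/6}(nd)$ for every Lipschitz functional of the path and its quadratic variation. Thus a polylogarithmic number of time steps suffices. We also show that the power of $n$ cannot be improved, even for rotation invariant noise.

The main tool is a strong approximation theorem, and its proof uses no Taylor expansion or comparison of third moments. We start from a coupling found by Hua, Song and Tudose \cite{HST} in their solution of Talagrand's convexity problem. It allows a subgaussian step to be absorbed into, or extracted from, a Gaussian step whose variance is larger by a constant factor. We show that Gaussian variance can be moved between time steps at a small cost, even when the steps are multiplied by arbitrary predictable matrices. The lost constant factor can then be recovered, and the noise is converted in $O(\log n)$ rounds.

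Section 2 contains the setup and the main results. The strong approximation theorem is proved in Section 3. In Section 4 we compare the Gaussian scheme with the continuous time model, and in Section 5 we prove Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminaries and main results}

Let $\|\cdot\|$ be an arbitrary norm on $\R^d$, and let $|\cdot|$ be the Euclidean norm. The space $\mathbb S^d$ of symmetric matrices carries the usual order and an arbitrary norm, also denoted by $\|\cdot\|$. For paths we put $\|u\|=\sup_{0\le t\le1}\|u_t\|$. A contraction is a matrix of Euclidean operator norm at most one, and a prime denotes transposition when applied to a matrix. We write $\gamma$ for the standard Gaussian law on $\R^d$ and $G$ for a vector with this law. The letters $C,c$ denote positive absolute constants.

Fix a nonempty compact convex set $\bD$ of nonnegative definite matrices, and a positive definite $\Sigma$ such that
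\[
A\le\Sigma\qquad\text{for all }A\in\bD .
\]
Let $F:C([0,1];\R^d)\times C([0,1];\mathbb S^d)\to\R$ satisfy, for some $H\ge0$,
\begin{equation}\label{F}
|F(u,v)-F(\tilde u,\tilde v)|\le e^{H(\|u\|+\|\tilde u\|)}\big(\|u-\tilde u\|+\|v-\tilde v\|\big).
\end{equation}
Let $\mathcal P_{\bD}$ be the set of laws under which the canonical process $B$ is a continuous martingale with $B_0=0$ and $\langle B\rangle_t=\int_0^ta_s\,ds$, where $a_s\in\bD$. The $G$--expectation of $F$ is
\[
V=\sup_{P\in\mathcal P_{\bD}}E_PF(B,\langle B\rangle).
\]

We turn to the scheme. A random vector $X$ is \emph{$s$--subgaussian} if $\E e^{\langle\theta,X\rangle}\le e^{s^2|\theta|^2/2}$ for all $\theta\in\R^d$. For $K\geq 1$, let $\cN_K$ be the set of $K$--subgaussian laws with covariance $I$. It is weakly compact, and it contains $\gamma$ and the uniform law on $\{-1,1\}^d$. The coordinates need not be independent.

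Fix a compact set $\Theta\subset\bD\times\cN_K$ whose projection on $\bD$ is onto, and let $n\ge2$. A \emph{control} consists of a filtered probability space, a predictable sequence $(A_k,\nu_k)\in\Theta$, and an adapted sequence $Y_k$ such that $\cL(Y_k|\cF_{k-1})=\nu_k$ for $1\le k\le n$. Set
\[
M_k=\frac1{\sqrt n}\sum_{j\le k}\sqrt{A_j}\,Y_j,\qquad
\langle M\rangle_k=\frac1n\sum_{j\le k}A_j,\qquad
V_n^\Theta=\sup\E F\big(\cW_n(M,\langle M\rangle)\big),
\]
where $\cW_n$ is linear interpolation on the grid $\{k/n\}$ and the supremum is over all controls.

\begin{rem}
As in \cite[Section 2]{D}, $V_n^\Theta$ is computed by backward recursion, with a maximum over $\Theta$ at each step, and is attained by a feedback control. Hence for $\Theta=\bD\times\{\nu\}$ it is the value $V^\nu_n$ of Dolinsky's scheme. For general $\Theta$ it is the quantity in Peng's functional central limit theorem, for steps with the sublinear law $f\mapsto\max_{(A,\nu)\in\Theta}\int f(\sqrt A\,y)\,d\nu(y)$.
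\end{rem}

Throughout the paper,
\[
\ell=\log(2nd),\qquad r=4+\log n,\qquad w_n=\big(\E\|\sqrt\Sigma\,G\|^r\big)^{1/r}.
\]
By Gaussian concentration, $w_n\le C\sqrt{\log n}\;\E\|\sqrt\Sigma\, G\|$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that, with $\Lambda=\E\exp(CKH\|\sqrt\Sigma\,G\|)$,
\begin{equation}\label{main}
|V_n^\Theta-V|\le C\Lambda\left(K^3w_n\Big(\frac{\log(2nd)}{n}\Big)^{1/3}+\frac{\diam\bD}{n}\right).
\end{equation}
\end{thm}

For Lipschitz payoffs $H=0$ and $\Lambda=1$. If both norms are maximum norms and $\Sigma_{ii}\le1$ for all $i$, then $w_n\le C\sqrt\ell$, and (\ref{main}) becomes
\begin{equation}\label{sup}
|V_n^\Theta-V|\le CK^3\,\frac{\log^{5/6}(2nd)}{n^{1/3}} .
\end{equation}
For $H>0$, which covers options on stochastic exponentials, the additional factor satisfies $\log\Lambda\le C(KH\sqrt{\log (2d)}+K^2H^2)$. It therefore grows more slowly than any power of $d$.

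For Lipschitz functionals of the path, Theorem \ref{thm1} gives $|V_n^\Theta-V|=o(w_n)$ whenever $K$ is bounded and $\log d=o(n)$. The next theorem shows that neither this condition nor the exponent can be improved.

\begin{thm}\label{thm2}
Let $\R^d$ carry the maximum norm and let $\Sigma=I$.

i. For every sufficiently large $n$ there are a dimension $d\le n^{14}$, a set $\bD$ of diagonal matrices, a rotation invariant $\nu\in\cN_2$ and a bounded $1$--Lipschitz payoff $F=F(u)$ such that $V_n^\nu-V\ge cn^{-1/3}$.

ii. Let $\bD=\{I\}$, let $\nu$ be uniform on $\{-1,1\}^d$ and let $F(u)=\|u_1\|$. If $d=d_n$ satisfies $\liminf_n n^{-1}\log d_n>0$, then $\liminf_n(V-V^\nu_n)/w_n>0$.
\end{thm}

Thus (\ref{sup}) is sharp up to the logarithmic factor, whose best power we do not determine. Note also that our subgaussian assumption is stronger than the exponential moment assumption of \cite{D}.

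\section{The main tool}

In this section $\Sigma=I$. Without loss of generality, discrete filtrations have the form $\cF_k=\sigma(\omega_0,\dots,\omega_k)$ for random elements $\omega_k$ of Polish spaces, so regular conditional laws exist. An extension is a probability space which carries a copy of $(\omega_k)$ together with further variables. For a process $(Z_k)_{k\le n}$ we write
\[
\|Z\|_{\max}=\big(\E\max_{k\le n}\|Z_k\|^2\big)^{1/2}.
\]

A \emph{noise} is a Borel map $\lambda$ from $\cN_K$ to the probability measures on $\R^d$. A \emph{$\lambda$--system} $(\cF_k,\sigma_k,\nu_k,\eta_k)_{k\le n}$ consists of a filtration, predictable contractions $\sigma_k$, predictable $\nu_k\in\cN_K$, and adapted vectors $\eta_k$ with $\cL(\eta_k|\cF_{k-1})=\lambda(\nu_k)$.

Let $\delta(\lambda,\tilde\lambda)$ be the infimum of the numbers $L$ with the following property. Every $\lambda$--system has an extension which carries a $\tilde\lambda$--system $(\tilde\cF_k,\sigma_k,\nu_k,\tilde\eta_k)$, with the same $\sigma_k,\nu_k$ and with $\tilde\cF_k\supset\cF_k$, such that
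\[
\Big\|\sum_{j\le\cdot}\sigma_j(\eta_j-\tilde\eta_j)\Big\|_{\max}\le Lw_n\qquad\text{for every norm on }\R^d .
\]
The function $\delta$ need not be symmetric. By extending twice we see that it satisfies the triangle inequality.

\begin{thm}\label{tool}
Let $\lambda_0(\nu)=\nu$ and $\lambda_1(\nu)=\gamma$. Then
\[
\delta(\lambda_0,\lambda_1)+\delta(\lambda_1,\lambda_0)\le CK^3n^{1/6}\ell^{1/3}.
\]
\end{thm}

In other words, a martingale transform of subgaussian noise is close to the same transform of Gaussian noise, and conversely. Each new step has the prescribed law given the past of both processes.

We use three known results. Write $X\preceq X_1$ if $\E f(X)\le\E f(X_1)$ for all convex $f$.

\begin{lem}\label{known}
i. (van Handel \cite[Theorem 1.1]{vH}.) There is an absolute constant $c_0\ge1$ such that $X\preceq c_0sG$ for every $s$--subgaussian $X$.

ii. (Hua, Song and Tudose \cite[Section 3]{HST}.) Suppose that $X$ takes finitely many values and $X\preceq G/2$. Then $X$ and $G$ can be coupled so that $\E(G|X)=X$ and each conditional law $\cL(G|X=x)$ has a smooth log--concave density with respect to $\gamma$.

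iii. (Caffarelli \cite{C}.) A law with a log--concave density with respect to $\gamma$ is the image of $\gamma$ under a map which is $1$--Lipschitz for the Euclidean norm.
\end{lem}

\begin{lem}\label{max}
i. Let $Z$ be a discrete or continuous martingale with an $s$--subgaussian terminal value. Then, for $a\geq 0$,
\[
(\E\sup_t\|Z_t\|^r)^{1/r}\le2c_0sw_n,\qquad \E e^{a\sup_t\|Z_t\|}\le4\,\E e^{ac_0s\|G\|}.
\]

ii. Let $T_k$ be predictable contractions. Let $s_k\ge0$ be adapted and identically distributed, with $s_k$ independent of $\cF_{k-1}$. Let $Z_k$ be adapted and $\kappa$--subgaussian conditionally on $\cF_{k-1}\vee\sigma(s_k)$. Then
\[
\Big\|\sum_{j\le\cdot}\sqrt{s_j}\,T_jZ_j\Big\|_{\max}\le2c_0\kappa\sqrt{n\E s_1}\,w_n .
\]
\end{lem}

\begin{proof}
Part i follows from Doob's inequality and Lemma \ref{known}(i). In part ii the vector $(s_{k+1},\dots,s_n)$ is independent of $\cF_k$. Hence, conditionally on $(s_1,\dots,s_n)$, the sum is a martingale with a $\kappa(\sum_j s_j)^{1/2}$--subgaussian terminal value. Apply part i conditionally.
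\end{proof}

Let $Z$ be a random vector and $Q\ge0$ a bounded random matrix. We call $(Z,Q)$ a \emph{Gaussian pair given a $\sigma$--algebra $\mathcal G$} if
\begin{equation}\label{pair}
\E\big(e^{i\langle\theta,Z\rangle+\langle Q\theta,\theta\rangle/2}\,\big|\,\mathcal G\big)=1,\qquad\theta\in\R^d .
\end{equation}
By It\^o's formula, an increment of a continuous martingale and the increment of its bounded quadratic variation form such a pair, given the past. If $\sigma$ is a bounded $\mathcal G$--measurable matrix, then $(\sigma Z,\sigma Q\sigma')$ is again a Gaussian pair. If $R\ge Q$ is $\mathcal G$--measurable and $\chi\sim\gamma$ is independent of everything else, then computing the characteristic function gives
\begin{equation}\label{complete}
\cL\big(Z+\sqrt{R-Q}\,\chi\,\big|\,\mathcal G\big)=N(0,R).
\end{equation}

The next lemma puts the construction of \cite{HST} in the form that we need. Set $q=4c_0^2K^2$.

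\begin{lem}\label{one}
For $\nu\in\cN_K$ there are random elements $Y,Z,W,Q$, whose joint law is a Borel function of $\nu$, such that $Y\sim\nu$, $0\le Q\le qI$, $\E Q=(q-1)I$, and:

i. $Y+Z\sim N(0,qI)$, and $(Z,Q)$ is a Gaussian pair given $Y$;

ii. $W\sim N(0,qI)$ is independent of $Y$, and $(Y+W,\,2qI-Q)$ is a Gaussian pair given the trivial $\sigma$--algebra.
\end{lem}

\begin{proof}
Let $Y^j\to Y$ be conditional expectations of $Y$ on increasing finite partitions. By Jensen's inequality and Lemma \ref{known}(i), $Y^j/\sqrt q\preceq G/2$. Take the coupling of Lemma \ref{known}(ii) and put $Z^j=\sqrt q\,G-Y^j$. By Lemma \ref{known}(iii), conditionally on $Y^j$ we may write
\[
Z^j=\sqrt q\,\big(\Psi(\beta_1)-\E\Psi(\beta_1)\big)=\sqrt q\int_0^1\nabla P_{1-t}\Psi(\beta_t)\,d\beta_t .
\]
Here $\Psi$ is $1$--Lipschitz, $\beta$ is a Brownian motion and $P_t$ is the heat semigroup. The integrand is a contraction. Hence the quadratic variation $Q^j$ of the right side satisfies $0\le Q^j\le qI$, and $(Z^j,Q^j)$ is a Gaussian pair given $Y^j$.

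The laws of $(Y^j,Z^j,Q^j)$ are tight. The pair property says that
\[
\E\big[f(Y^j)\big(e^{i\langle\theta,Z^j\rangle+\langle Q^j\theta,\theta\rangle/2}-1\big)\big]=0
\]
for all bounded continuous $f$, so it passes to weak limits. Any limit $(Y,Z,Q)$ therefore satisfies i and $0\le Q\le qI$. The laws of all such triples with $\cL(Y)\in\cN_K$ form a compact set, which is mapped continuously onto $\cN_K$. Thus there is a Borel selection.

Put $W=Z+\sqrt{qI-Q}\,\chi$. By (\ref{complete}), $W\sim N(0,qI)$ is independent of $Y$. Its first two moments give $\E(Z|Y)=0$ and $\mathrm{Cov}(Z)=\E Q$. Hence $qI=\mathrm{Cov}(Y+Z)=I+\E Q$. Finally, integrating out $\chi$,
\[
\E e^{i\langle\theta,Y+W\rangle+\langle(2qI-Q)\theta,\theta\rangle/2}=\E e^{i\langle\theta,Y+Z\rangle+q|\theta|^2/2}=1.\qedhere
\]
\end{proof}

As in \cite{S,D}, the coupling error will telescope through auxiliary vectors $U_k$. Here they are conditionally Gaussian, like the error of a Kalman filter, and their covariance stores the variance which one process has gained over the other.

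\begin{lem}\label{store}
Let $\zeta_k,Z_k,Q_k,S_k$ be adapted, where $\zeta_k$ takes values in a Polish space, $S_k$ is a $d\times d$ matrix, and $(Z_k,Q_k)$ is a Gaussian pair given $\cF_{k-1}\vee\sigma(\zeta_k)$. Let $R_0$ be deterministic, set $R_k=R_{k-1}-Q_k+S_kS_k'$, and assume that $Q_k\le R_{k-1}$ for all $k$. Then an extension carries vectors $U_0,\dots,U_n,\xi_1,\dots,\xi_n$ such that:

i. $\sum_{j\le k}(Z_j-S_j\xi_j)=U_0-U_k$ and $\cL(U_k|\cF_k)=N(0,R_k)$;

ii. with $\tilde\cF_k=\cF_k\vee\sigma(U_0,\dots,U_k,\xi_1,\dots,\xi_k)$,
\[
\cL(\zeta_k,\xi_k\,|\,\tilde\cF_{k-1})=\cL(\zeta_k\,|\,\cF_{k-1})\otimes\gamma .
\]
\end{lem}

\begin{proof}
We construct the copy of $(\omega_k)$ and the new variables together. Take $U_0\sim N(0,R_0)$ independent of $\omega_0$. Suppose that $k-1$ steps are done, that $\omega_{<k}$ has the correct law, and that $\cL(U_{k-1}|\omega_{<k})=N(0,R_{k-1})$.

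On the original space, take an independent $\chi\sim\gamma$ and put $\hat U=Z_k+\sqrt{R_{k-1}-Q_k}\,\chi$. On the new space, sample $\zeta_k$ from $\cL(\zeta_k|\omega_{<k})$ with fresh randomness. By (\ref{complete}), the new triple $(\omega_{<k},\zeta_k,U_{k-1})$ has the same law as the original triple $(\omega_{<k},\zeta_k,\hat U)$. Now sample $(\omega_k,\chi)$ from its original conditional law given this triple. Then $\omega_{\le k}$ has the correct law, $\chi$ is independent of it, and
\[
U_{k-1}=Z_k+\sqrt{R_{k-1}-Q_k}\,\chi .
\]
Take a fresh $\xi_k\sim\gamma$ and set $U_k=U_{k-1}-Z_k+S_k\xi_k$. Then $U_k=\sqrt{R_{k-1}-Q_k}\,\chi+S_k\xi_k$ has the law $N(0,R_k)$ given $\omega_{\le k}$. This proves i, and ii follows from the way in which $\zeta_k$ and $\xi_k$ were sampled.
\end{proof}

We now show that a Gaussian pair can be replaced by any scalar Gaussian mixture with the same mean variance, while the rest of the step is left unchanged.

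\begin{lem}\label{exchange}
Let $b\ge1$ and $np\ge\ell$. Let $(X,s,Z,Q)$ have a law which is a Borel function of $\nu\in\cN_K$, and assume that the law of $s$ does not depend on $\nu$. Suppose that $(Z,Q)$ is a Gaussian pair given $(X,s)$, and that
\[
0\le s\le b,\qquad 0\le Q\le bI,\qquad\E s=p,\qquad\E Q=pI .
\]
Then, with $G$ independent of $(X,s)$,
\[
\delta\big(\cL(X+Z),\cL(X+\sqrt s\,G)\big)\le C\sqrt b\,(np\ell^2)^{1/6}.
\]
\end{lem}

\begin{proof}
After dividing $X,Z$ by $\sqrt b$ and $s,Q$ by $b$, we may assume that $s\le1$, $Q\le I$, $\E s=\bar p$ and $\E Q=\bar pI$, where $\bar p\le\min(p,1)$. Put
\[
\epsilon=\Big(\frac{\ell}{np}\Big)^{1/3}\le1,\qquad L=(np\ell^2)^{1/6}\ge1,\qquad\text{so that}\quad L^2=\epsilon^2np=\ell/\epsilon .
\]
Consider an $\cL(X+Z)$--system. At each step, sample $(X_k,s_k,Z_k,Q_k)$ from the conditional law given $X+Z=\eta_k$, with parameter $\nu_k$, and add it to $\cF_k$. Then $\eta_k=X_k+Z_k$, and given $\cF_{k-1}$ the quadruple has the law which corresponds to $\nu_k$.

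\emph{Step 1: stabilizing the stored variance.} We perturb the new Gaussian steps by a small feedback term. Set $a_k=\bar p\,\sigma_k\sigma_k'$ and $\Xi_0=0$, and define recursively
\begin{gather*}
T_k=-\operatorname{sign}(\Xi_{k-1}),\qquad S_k=\sqrt{s_k}\,(I+\epsilon T_k)\sigma_k,\\
D_k=S_kS_k'-\sigma_kQ_k\sigma_k'-\epsilon^2T_ka_kT_k,\qquad\Xi_k=\Xi_{k-1}+D_k .
\end{gather*}
Functions of symmetric matrices are defined spectrally. Thus $T_k$ is a predictable symmetric contraction which commutes with $\Xi_{k-1}$. We have $-2I\le D_k\le4I$ and
\[
\E(D_k|\cF_{k-1})=\epsilon(T_ka_k+a_kT_k).
\]
Moreover, $D_k^2\le3(4S_kS_k'+\sigma_kQ_k\sigma_k'+T_ka_kT_k)$ and $\E(S_kS_k'|\cF_{k-1})\le2a_k+2T_ka_kT_k$. Therefore
\[
\E(D_k^2|\cF_{k-1})\le27(a_k+T_ka_kT_k).
\]
Let $\kappa=\epsilon/27$ and $\Phi_k=\tr\cosh(\kappa\Xi_k)$. As in \cite{AW}, the Golden--Thompson inequality and the bound $e^x\le1+x+x^2$ for $|x|\le1$ give
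\[
\Phi_k\le\Phi_{k-1}+\kappa\tr\big(\sinh(\kappa\Xi_{k-1})D_k\big)+\kappa^2\tr\big(\cosh(\kappa\Xi_{k-1})D_k^2\big).
\]
Note that $T_k\cosh(\kappa\Xi_{k-1})T_k\le\cosh(\kappa\Xi_{k-1})$ and $54\kappa^2=2\kappa\epsilon$. Since $\cosh x-|\sinh x|\le1$, we obtain
\[
\E(\Phi_k|\cF_{k-1})-\Phi_{k-1}\le2\kappa\epsilon\tr\Big(\big(\cosh(\kappa\Xi_{k-1})-|\sinh(\kappa\Xi_{k-1})|\big)a_k\Big)\le d .
\]
Hence $\E\Phi_k\le2nd$. As $108L^2\kappa=4\ell$, Markov's inequality gives
\[
\mathbb P\big(\max_k\|\Xi_k\|_{\rm op}>108L^2\big)\le4n^2d\,e^{-4\ell}\le n^{-2}.
\]
Put $\Delta_k=\sum_{j\le k}(S_jS_j'-\sigma_jQ_j\sigma_j')$. Then $\|\Delta_k-\Xi_k\|_{\rm op}\le\epsilon^2np=L^2$. Thus the stopping time $\tau=\inf\{k:\|\Delta_k\|_{\rm op}>109L^2\}$ satisfies $\mathbb P(\tau\le n)\le n^{-2}$.

\emph{Step 2: the coupling.} Apply Lemma \ref{store} with $\zeta_k=(X_k,s_k)$ and $R_0=110L^2I$ to the variables
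\[
\I_{k\le\tau}\,\sigma_kZ_k,\qquad\I_{k\le\tau}\,\sigma_kQ_k\sigma_k',\qquad\I_{k\le\tau}\,S_k .
\]
Here $R_k=R_0+\Delta_{k\wedge\tau}$. For $k\le\tau$ we have $R_{k-1}\ge L^2I\ge\sigma_kQ_k\sigma_k'$, and consequently $R_\tau\ge0$ when $\tau\le n$. So the assumption of the lemma holds. Also, $R_k\le225L^2I$ for all $k$.

By Lemma \ref{store}(ii), the vectors $\tilde\eta_k=X_k+\sqrt{s_k}\,\xi_k$ form an $\cL(X+\sqrt sG)$--system for $(\tilde\cF_k)$. On $\{\tau>n\}$,
\[
\sum_{j\le k}\sigma_j(\eta_j-\tilde\eta_j)=U_0-U_k+\epsilon\sum_{j\le k}\sqrt{s_j}\,T_j\sigma_j\xi_j .
\]
Each $U_k$ is $15L$--subgaussian. Hence, by Lemma \ref{known}(i),
\begin{equation}\label{U}
\|U\|_{\max}\le\Big(\sum_{k=0}^n\E\|U_k\|^r\Big)^{1/r}\le15e\,c_0Lw_n .
\end{equation}
By Lemma \ref{max}(ii), applied in $(\tilde\cF_k)$, the remaining term contributes at most $2c_0\epsilon\sqrt{np}\,w_n=2c_0Lw_n$.

On $\{\tau\le n\}$ we estimate $\sum\sigma_jZ_j$ and $\sum\sqrt{s_j}\sigma_j\xi_j$ separately. They are martingales for $(\cF_k)$ and $(\tilde\cF_k)$, respectively. Their increments are conditionally $1$--subgaussian; for the first one this follows from (\ref{complete}) and Jensen's inequality. By H\"older's inequality and Lemma \ref{max}(i), the contribution of this event is at most $\mathbb P(\tau\le n)^{1/4}\cdot4c_0\sqrt n\,w_n\le4c_0w_n$. The construction does not depend on the norm, and the lemma follows.
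\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Take $(Y,Z,W,Q)$ from Lemma \ref{one}. Let $G$ and a variable $\alpha$ uniform on $[0,1]$ be independent of it and of each other. We interpolate between the two noises by
\[
\lambda_p(\nu)=\cL\big(\I_{\alpha>p}Y+\sqrt p\,G\big),\qquad0\le p\le1 .
\]
In a $\lambda_0$--system we can add fresh $(\alpha_k,G_k)$, and in a $\lambda_p$--system we can sample $(\alpha_k,Y_k,G_k)$ given $\eta_k$. In both cases the two noises differ by $\I_{\alpha_k\le p}Y_k-\sqrt p\,G_k$. Hence Lemma \ref{max}(ii) gives
\begin{equation}\label{seed}
\delta(\lambda_0,\lambda_p)+\delta(\lambda_p,\lambda_0)\le CK\sqrt{np}.
\end{equation}

Next, suppose that $np\ge\ell$ and $p^+:=p(1+1/q)\le1$. We claim that
\begin{equation}\label{round}
\delta(\lambda_p,\lambda_{p^+})+\delta(\lambda_{p^+},\lambda_p)\le C\sqrt q\,(np^+\ell^2)^{1/6}.
\end{equation}
Put $X=\I_{\alpha>p^+}Y$ and $J=\I_{p<\alpha\le p^+}$. Then $\E J=p/q$, and $X=0$ on $\{J=1\}$. Consider the intermediate noises
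\[
\mu=\cL\big(X+J(Y+\sqrt q\,G)\big),\qquad\hat\mu=\cL\big(X+J\sqrt{q+1}\,G\big).
\]
We apply Lemma \ref{exchange} with $b=2q$ to the following four quadruples.
\[
\begin{array}{l|cccc|c}
 &\text{kept part}&\text{new variance}&\text{vector}&\text{matrix}&\text{mean}\\ \hline
\lambda_p\to\mu&X+JY&qJ&\sqrt p\,G&pI&p\\
\mu\to\lambda_{p^+}&X&p^+&J(Y+W)&J(2qI-Q)&p^+\\
\lambda_{p^+}\to\hat\mu&X&(q+1)J&\sqrt{p^+}\,G&p^+I&p^+\\
\hat\mu\to\lambda_p&X+JY&p&J(Z+G)&J(Q+I)&p
\end{array}
\]
In the first and third rows the pair property and the two laws are immediate. In the second row, condition on $(\alpha,X)$ and use Lemma \ref{one}(ii). In the fourth row, Lemma \ref{one}(i) gives the pair property given $(\alpha,Y)$, and also $Y+Z+G\sim N(0,(q+1)I)$. The means follow from $\E Q=(q-1)I$. This proves (\ref{round}).

Let $p_j=(1+1/q)^{-j}$, and let $j_*$ be the largest $j\geq 0$ with $np_j\ge\ell$; take $j_*=0$ if $\ell>n$. Then $np_{j_*}\le\min(n,2\ell)$. By (\ref{seed}), (\ref{round}) and the triangle inequality,
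\[
\delta(\lambda_0,\lambda_1)+\delta(\lambda_1,\lambda_0)\le CK\sqrt{\min(n,2\ell)}+C\sqrt q\,(n\ell^2)^{1/6}\sum_{j\ge0}p_j^{1/6}.
\]
The series is at most $Cq$, and $q=4c_0^2K^2$. The theorem follows.
\end{proof}

\section{Auxiliary lemmas}

We return to a general $\Sigma$. The results of Section 3 apply after multiplying all vectors by $\Sigma^{-1/2}$ and using the norm $x\mapsto\|\sqrt\Sigma\,x\|$. Note that $\Sigma^{-1/2}\sqrt A$ is a contraction for $A\in\bD$. From now on $\Lambda=\E\exp(4c_0KH\|\sqrt\Sigma\,G\|)$.

\begin{lem}\label{payoff}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be defined on one probability space. Suppose that each has the law of $(B,\langle B\rangle)$ under some $P\in\mathcal P_{\bD}$, or the law of $\cW_n(M,\langle M\rangle)$ for some control with values in $\bD\times\cN_K$. Then
\[
\E|F(u,v)-F(\tilde u,\tilde v)|\le2\Lambda\big(\E(\|u-\tilde u\|+\|v-\tilde v\|)^2\big)^{1/2}.
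\]
\end{lem}

\begin{proof}
The vectors $\Sigma^{-1/2}u_1$ and $\Sigma^{-1/2}\tilde u_1$ are $K$--subgaussian. By Lemma \ref{max}(i), $\E e^{4H\|u\|}$ and $\E e^{4H\|\tilde u\|}$ are at most $4\Lambda$. Apply (\ref{F}) and H\"older's inequality, and use $\Lambda\ge1$.
\end{proof}

\begin{lem}\label{gauss}
$|V-V_n^\gamma|\le C\Lambda\big(n^{-1/2}w_n+n^{-1}\diam\bD\big)$.
\end{lem}

\begin{proof}
Let $P\in\mathcal P_{\bD}$ and $I_k=[(k-1)/n,k/n]$. The increment of $\Sigma^{-1/2}B$ over $I_k$ is $n^{-1/2}$--subgaussian. Using Lemma \ref{max}(i) and summing $r$--th powers as in (\ref{U}), we get
\begin{equation}\label{osc}
\Big(E_P\max_k\sup_{t\in I_k}\|B_t-B_{(k-1)/n}\|^2\Big)^{1/2}\le Cn^{-1/2}w_n .
\end{equation}
Given a control with Gaussian noise, use independent Brownian bridges to obtain a Brownian motion $\beta$ whose increment over $I_k$ is $Y_k/\sqrt n$. The law of $\int_0^\cdot\sqrt{A_{\lceil nt\rceil}}\,d\beta_t$ belongs to $\mathcal P_{\bD}$. This process agrees with $M$ on the grid, and its quadratic variation is $\cW_n(\langle M\rangle)$. Thus (\ref{osc}) and Lemma \ref{payoff} give the bound on $V_n^\gamma-V$.

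Conversely, let $P\in\mathcal P_{\bD}$. Fix $Q_0\in\bD$ and put
\[
Z_k=\sqrt n\,(B_{k/n}-B_{(k-1)/n}),\qquad Q_k=n\int_{I_k}a_t\,dt\in\bD .
\]
Apply Lemma \ref{store} with constant $\zeta_k$, $S_k=\sqrt{Q_{k-1}}$ and $R_0=2\Sigma$. This is allowed, since $R_k=2\Sigma+Q_0-Q_k$ lies between $\Sigma$ and $3\Sigma$. Then $A_k=Q_{k-1}$ and $Y_k=\xi_k$ form a control with Gaussian noise for $(\tilde\cF_k)$. It satisfies $B_{k/n}-M_k=(U_0-U_k)/\sqrt n$, and $\|U\|_{\max}\le Cw_n$ as in (\ref{U}). For $t\in I_k$,
\[
\langle B\rangle_t-\cW_n(\langle M\rangle)_t=\frac{Q_{k-1}-Q_0}{n}+\int_{(k-1)/n}^t(a_s-Q_{k-1})\,ds ,
\]
which has norm at most $2n^{-1}\diam\bD$. Now (\ref{osc}) and Lemma \ref{payoff} give the bound on $V-V_n^\gamma$.
\end{proof}

In particular, the continuous time law built in the first part of this proof from an optimal Gaussian control is optimal for $V$ up to an error of the same order.

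\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
A control for $\Theta$ is a $\lambda_0$--system with $\sigma_k=\Sigma^{-1/2}\sqrt{A_k}$. Theorem \ref{tool} gives a control with Gaussian noise and the same matrices $A_k$. The two martingales satisfy
\[
\langle M\rangle=\langle\tilde M\rangle,\qquad\|M-\tilde M\|_{\max}\le CK^3w_n(\ell/n)^{1/3}.
\]
For the converse, choose a Borel map $A\mapsto\nu(A)$ with $(A,\nu(A))\in\Theta$, which exists by compactness. A control with Gaussian noise is a $\lambda_1$--system with $\nu_k=\nu(A_k)$, and Theorem \ref{tool} gives a control for $\Theta$ with the same two properties. By Lemma \ref{payoff},
\[
|V_n^\Theta-V_n^\gamma|\le C\Lambda K^3w_n(\ell/n)^{1/3}.
\]
Together with Lemma \ref{gauss}, this proves (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
i. The discrete control will announce the position of one block of coordinates through the volatility of the other blocks. A nearby continuous martingale makes the same announcements, so its future increments are nearly orthogonal to the announced positions. We show that this is incompatible with the fluctuations of the realized variance of the walk.

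\emph{The model.} Put $N=n^6$, $J=2nN$ and $d=N(J+1)\le n^{14}$. Write vectors as $(z^0,\dots,z^J)$ with $z^j\in\R^N$, and equip $\R^N$ with the Hilbert norm $|x|_*=|x|/\sqrt N$, which is bounded by the maximum norm. Let $\bD$ consist of the diagonal matrices with entries in $[0,1]$ whose first $N$ diagonal entries equal $1$. Let $\nu=\cL(\sqrt\zeta\,G)$, where $\zeta$ is uniform on $\{1/2,3/2\}$ and independent of $G$. Then $\nu\in\cN_2$. Set
\[
m=\Big\lfloor\frac{n^{1/3}}{200}\Big\rfloor,\quad L=\frac{\sqrt m}{8},\quad T=(200m)^2,\quad h=\Big\lfloor\frac nT\Big\rfloor,\quad t_b=bT\quad(0\le b\le h).
\]
Fix an injection $\mathrm{enc}:\{-n,\dots,n\}^N\to\{0,1\}^J$ and a left inverse $\mathrm{dec}:\{0,1\}^J\to\R^N$. For a sequence $z=(z_0,\dots,z_n)$ in $\R^d$ and $1\le b\le h$, put
\[
c_b(z)=\mathrm{dec}\Big(\big(\I\{|z^j_{t_b}-z^j_{t_b-m}|_*>2L\}\big)_{1\le j\le J}\Big).
\]
Let $\Pi_b(z)$ be the orthogonal projection onto the span of $c_1(z),\dots,c_b(z)$, and let $\Pi_0=0$. Let $\mathcal S$ be the set of sequences $z$ such that, for all $1\le b\le h$,
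\begin{equation}\label{typ}
\big||z^0_{t_b}|_*^2-t_b\big|\le1,\qquad|\Pi_b(z)(z^0_{t_h}-z^0_{t_b})|_*\le1/n .
\end{equation}
With distances taken in the maximum norm over times and coordinates, define
\[
F(u)=n^{-1/2}\min\Big\{L,\ \mathrm{dist}\big((\sqrt n\,u_{k/n})_{k\le n},\,\mathcal S\big)\Big\}.
\]
This payoff is bounded and $1$--Lipschitz.

\emph{The continuous value.} Let $P\in\mathcal P_{\bD}$ and $z_k=\sqrt nB_{k/n}$. By L\'evy's theorem, the block $B^0$ is a standard Brownian motion in the canonical filtration. The projection $\Pi_b(z)$ is determined by $z_0,\dots,z_{t_b}$ and has rank at most $n$. Hence $|z^0_{t_b}|_*^2$ has mean $t_b$ and variance at most $2n^2/N$, and $E_P|\Pi_b(z)(z^0_{t_h}-z^0_{t_b})|_*^2\le n^2/N$. Therefore
\[
P(z\notin\mathcal S)\le n(2n^2+n^4)/N\to0
\]
uniformly in $P$, and $V=o(L/\sqrt n)$.

\emph{A discrete control.} Write $Y_k=\sqrt{\zeta_k}\,G_k$, $x_k=\sqrt nM_k$ and $\tau_b=\sum_{k\le t_b}\zeta_k$. At time $t_b-m$, let $c_b$ be a point of $\{-n,\dots,n\}^N$ nearest to $x^0_{t_b-m}$. During the next $m$ steps, give block $j\ge1$ the covariance $\mathrm{enc}(c_b)_jI$. At all other times these blocks have covariance zero. Let $\Pi_b$ be the projection onto the span of $c_1,\dots,c_b$. With probability tending to one, the following hold for all $b$:
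\begin{enumerate}
\item[(a)] $|x^j_{t_b}-x^j_{t_b-m}|_*>4L$ whenever $\mathrm{enc}(c_b)_j=1$;
\item[(b)] $|x^0_{t_b}-c_b|_*\le2\sqrt m$;
\item[(c)] $\big||x^0_{t_b}|_*^2-\tau_b\big|\le1$ and $|\Pi_b(x^0_{t_h}-x^0_{t_b})|_*\le1/n$;
\item[(d)] $\sum_{i=1}^h|\tau_i-\tau_{i-1}-T|\ge h\sqrt T/4$.
\end{enumerate}
Indeed, given $(\zeta_k)$ and the past, the squared $|\cdot|_*$--norm of an active increment over $m$ steps is $\chi^2_N/N$ times a number in $[m/2,3m/2]$. We have $\mathbb P(\chi^2_N/N\notin(1/2,4/3))\le2e^{-cN}$ and $(4L)^2=m/4$. A coordinate of $x^0_k$ leaves $[-n,n]$ with probability at most $2e^{-n/3}$. A union bound gives (a) and (b). Property (c) is proved as in the continuous case, conditionally on $(\zeta_k)$. The terms in (d) are i.i.d., with mean $(1+o(1))\sqrt{T/(2\pi)}$ and variance at most $T/4$. As $h\to\infty$, (d) follows from Chebyshev's inequality.

Assume (a)--(d), and suppose that some $z\in\mathcal S$ is at distance less than $L$ from $x$. By (a), and since inactive blocks do not move, $c_b(z)=c_b$ for all $b$. Thus $\Pi_b(z)=\Pi_b$. Put $\bar x=x^0_{t_h}$ and $\bar z=z^0_{t_h}$, so that $|\bar x-\bar z|_*\le L$ and $|\bar x+\bar z|_*\le3\sqrt n$. By (b), the distances of $x^0_{t_b}$ and $z^0_{t_b}$ from the range of $\Pi_b$ are at most $2\sqrt m$ and $3\sqrt m$. Pythagoras' theorem, (c) and (\ref{typ}) give, for large $n$,
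\[
\big|\tau_b-|\Pi_b\bar x|_*^2\big|\le4m+2,\qquad\big|t_b-|\Pi_b\bar z|_*^2\big|\le9m+2 .
\]
Hence $g_b=|\Pi_b\bar x|_*^2-|\Pi_b\bar z|_*^2$ satisfies $|\tau_b-t_b-g_b|\le14m$. The operators $\Pi_b-\Pi_{b-1}$ are mutually orthogonal projections, so the Cauchy--Schwarz inequality gives
\[
\sum_{b=1}^h|g_b-g_{b-1}|\le|\bar x-\bar z|_*\,|\bar x+\bar z|_*\le3L\sqrt n .
\]
By (d) we obtain $50mh\le28mh+3L\sqrt n$. Since $h\ge n/(2T)$, this implies $\sqrt n\le1400\,m^{3/2}$. But $m^{3/2}\le\sqrt n/2800$, a contradiction.

Thus $F=L/\sqrt n$ whenever (a)--(d) hold, and
\[
V^\nu_n-V\ge(1-o(1))L/\sqrt n\ge cn^{-1/3}.
\]

ii. The numbers $t=\sqrt{2n^{-1}\log d}$ are bounded away from zero for large $n$. Hence $\log\cosh t\le(1-\kappa)t^2/2$ for some $\kappa>0$ independent of $n$. By Jensen's inequality,
\[
V_n^\nu\le\frac{\log(2d)+n\log\cosh t}{t\sqrt n}\le\Big(1-\frac\kappa2+o(1)\Big)\sqrt{2\log d}.
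\]
On the other hand, $V=\E\|G\|=(1+o(1))\sqrt{2\log d}$ and $w_n\le C\sqrt{\log d}$. The assertion follows.
\end{proof}

\end{document}
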